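\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}

\begin{center}
{\large Chaos at Every Frequency in a Forced Duffing Equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider bounded solutions of
\[
\varepsilon^2u''=u^3-\lambda u+\cos t .
\]
Ai and Hastings obtained chaos for $\lambda\ge\lambda_0=3/2^{2/3}$ and $0<\varepsilon\le\frac14$. We remove the restriction on $\varepsilon$: the equation is chaotic for every $\varepsilon>0$ if and only if $\lambda\ge\lambda_0$. It is also chaotic whenever $\varepsilon\lambda\ge2\sqrt2$. For $\varepsilon\ge5$, and for sufficiently small $\varepsilon$, we find the exact range: there is chaos if and only if $\lambda$ exceeds the value at which a second bounded solution appears. The main step is to exclude saddle connections by Liouville's theorem.
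\end{abstract}

\section{Introduction}

This paper concerns the soft spring equation
\begin{equation}\label{orig}
\varepsilon^2u''=u^3-\lambda u+\cos t,\qquad \varepsilon>0 .
\end{equation}
Unless otherwise stated, a bounded solution is real and bounded on the whole line. The initial data of these solutions form a compact set $K$, which is invariant under the period map $F$. We call \eqref{orig} \emph{chaotic} if $F|_K$ has positive topological entropy. Two values of $\lambda$ will be important:
\[
\lambda_0=\frac3{2^{2/3}},\qquad
\lambda_b(\varepsilon)=\sup\{\lambda:\ \eqref{orig}\text{ has only one bounded solution}\}.
\]

Ai and Hastings \cite{AH} used shooting to obtain chaos for $\lambda\ge\lambda_0$ and $\varepsilon\le\frac14$. They also studied the bifurcation at $\lambda_b$, showing that $\lambda_b<\lambda_0$ and that $\lambda_b\to\lambda_0$ as $\varepsilon\to0$. Here we prove that \eqref{orig} is chaotic for all $\varepsilon>0$ when $\lambda\ge\lambda_0$, and for all $\varepsilon\ge2\sqrt2/\lambda$ when $\lambda>0$ (Theorem \ref{main}). The best possible result would be that chaos occurs exactly when $\lambda>\lambda_b(\varepsilon)$. We prove this for $\varepsilon\ge5$ (Theorem \ref{large}) and for small $\varepsilon$ (Theorem \ref{small}). A bounded set of parameters, described in section \ref{concl}, remains undecided.

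Layers, spikes and chaos for bistable equations of this kind are treated in \cite{AMP}, \cite{ACH} and \cite{BDP}, always for small $\varepsilon$. For large $\varepsilon$ the difficulty is different. In the time $t/\varepsilon$ the forcing has frequency $\varepsilon$, and the splitting of the separatrices is exponentially small. The theory of such splittings (see \cite{HMS}, \cite{BFGS}) is asymptotic, with the unperturbed system held fixed. It therefore does not reach moderate $\varepsilon$, or $\lambda$ near $\lambda_b$. Variational constructions, as in \cite{RS}, need no small parameter, but they assume a gap condition, which amounts to the absence of a saddle connection. Computer-assisted proofs, such as the recent one for the driven pendulum \cite{CLP}, treat bounded parameter sets.

The closest precedent for our method is Ushiki's theorem \cite{U} that an automorphism of $\C^2$ has no saddle connection. It was applied to the standard map in \cite{O}. It does not apply to $F$, because solutions of \eqref{orig} blow up. We show instead that the complex stable and unstable manifolds are graphs over complementary half-planes. If they coincided they would form the graph of a quadratic polynomial, and the equation does not allow this. Complex graphs are familiar in the asymptotic theory \cite{S}, but we need no approximation to them. The use of unbounded ``spike'' solutions as barriers comes from \cite{AH}.

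The sections are arranged by the range of $\varepsilon$. Section \ref{all} allows every $\varepsilon$, section \ref{seclarge} treats $\varepsilon\ge5$, and section \ref{secsmall} treats small $\varepsilon$.

\section{Results for every $\varepsilon>0$}\label{all}

\subsection{Extremal solutions and a criterion for chaos}

In this section and the next we replace $u$ by $\sqrt2\,\varepsilon u$, which gives
\begin{equation}\label{eq}
u''=f(t,u):=2u^3-2au+\gamma\cos t,\qquad a=\frac{\lambda}{2\varepsilon^2},\quad \gamma=\frac1{\sqrt2\,\varepsilon^3}.
\end{equation}
If $u(t)$ is a solution, so are $u(-t)$ and $-u(t+\pi)$. Choose $b$ so that $uf(t,u)>0$ for $|u|\ge b$. Bounded solutions satisfy $|u|<b$. A solution which reaches $b$ from below does so with $u'>0$ and then increases without bound. We say that it \emph{escapes upward}, and we define downward escape similarly.

A subsolution is a continuous, piecewise smooth $\alpha$ with $\alpha''\ge f(t,\alpha)$ whose derivative can only jump upward. For a supersolution $\beta$ both requirements are reversed. If $\alpha\le\beta$ are bounded on a closed interval, finite or not, then there is a solution between them, and its values at finite endpoints may be prescribed between $\alpha$ and $\beta$ \cite{DH}.

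Thus any two bounded solutions lie below a third. By compactness there is a largest bounded solution $u_+$, and it lies above every bounded subsolution on $\R$. Similarly there is a smallest one, $u_-$. By symmetry both are even and $2\pi$-periodic, and $u_-(t)=-u_+(t+\pi)$. Either $u_-<u_+$ everywhere or the bounded solution is unique. In particular our $\lambda_b$ agrees with that of \cite{AH}. For $\lambda\le0$ the difference $u_+-u_-$ is convex, hence constant, hence zero.

For a $2\pi$-periodic solution $u$, let $\nu(u)$ be the least periodic eigenvalue of $-d^2/dt^2+f_u(t,u)$, with eigenfunction $\phi>0$. Recall that $\nu\ge0$ if and only if the variational equation has a positive solution on $\R$. Also, $\nu>0$ if and only if it has a positive solution $v$ with $v(t+2\pi)=e^{-2\pi\mu}v(t)$ and $\mu>0$. We always have $\nu(u_+)\ge0$, since otherwise $u_++s\phi$ would be a subsolution for small $s>0$.

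If $\nu(u_+)>0$, the analytic stable manifold theorem and Koenigs' linearization show that the complex solutions asymptotic to $u_+$ as $t\to\infty$ form a family $V(t,w)$, $w\in\C$. It is holomorphic in $w$, real for real $w$, and satisfies
\begin{equation}\label{V}
V(t+2\pi,w)=V(t,e^{-2\pi\mu}w),\qquad V=u_++wv+O(|wv|^2)\quad\text{as }wv(t)\to0,
\end{equation}
where $v(0)=1$. Each $V(\cdot,w)$ is continued backward along the real axis as far as it exists.

\begin{condition}\label{E}
We have $u_-<u_+$ and $\nu(u_+)>0$, and some solution which is asymptotic to $u_-$ as $t\to-\infty$ escapes upward.
\end{condition}

\begin{proposition}\label{shift}
Assume Condition \ref{E}. For each $\delta>0$ there is an integer $N\ge1$ such that, for every sequence $(\sigma_j)\in\{+,-\}^{\mathbb Z}$, some bounded solution satisfies
\[
|u(t)-u_{\sigma_j}(t)|<\delta\qquad\text{for }|t-2\pi Nj|\le\pi,\quad j\in\mathbb Z .
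\]
In particular the equation is chaotic.
\end{proposition}

\begin{proof}
The point $(u_-(0),0)$ is a saddle of $F$. Reflection in the line $u'=0$ interchanges its stable and unstable directions, so this line is transverse to both. By the inclination lemma, the iterates of any short segment of the line around the saddle accumulate on the unstable manifold. Escape is an open property. Hence there is an even solution $S$ which escapes upward and satisfies $|S-u_-|<\delta$ on $[-2\pi,2\pi]$.

Let $S(\pm T)=b$, and redefine $S$ to be $b$ for $|t|>T$. Since $\min(S,u_-)$ is a bounded supersolution, $S\ge u_-$. So the supersolution $\beta_0=\min(S,u_+)$ and the subsolution $\alpha_0(t)=-\beta_0(t+\pi)$ lie between $u_-$ and $u_+$. For $|t|\ge T+\pi$ they equal $u_+$ and $u_-$ respectively.

Take $\pi N>T+\pi$. On $|t-2\pi Nj|\le\pi N$ let $(\alpha,\beta)$ be the translate of $(\alpha_0,u_+)$ if $\sigma_j=+$, and of $(u_-,\beta_0)$ if $\sigma_j=-$. Any solution between $\alpha$ and $\beta$ has the stated property. If $3\delta<u_+(0)-u_-(0)$, the entropy is at least $N^{-1}\log2$.
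\end{proof}

\begin{theorem}\label{main}
Let $\varepsilon>0$. If $\lambda\ge\lambda_0$, or if $\varepsilon\lambda\ge2\sqrt2$, then Condition \ref{E} holds and \eqref{orig} is chaotic.
\end{theorem}

The rest of this section contains the proof. We use a variable familiar from the second Painlev\'e equation:
\begin{equation}\label{q}
q=u'+u^2-a,\qquad q'=2uq+\gamma\cos t .
\end{equation}

\subsection{Verification of Condition \ref{E} by a real estimate}

\begin{lemma}\label{real}
Let $a=3c^2$. If $c\ge\frac38$ and $0<\gamma\le4c^3$, then Condition \ref{E} holds.
\end{lemma}

\begin{proof}
The constant $-c$ is a supersolution, so $u_-\le-c$ and $u_+\ge c$. Since $f_u>0$ for $|u|>c$, we have $\nu(u_+)>0$. If $u\le-c$ is a bounded solution, then $u-u_-$ is convex, and so it vanishes. Taking limits of translates, we see that a solution which is bounded and at most $-c$ near $-\infty$ is asymptotic to $u_-$.

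Let $\omega>0$ satisfy $\omega(0)=1$ and $\omega'\le-2c\omega$ on $[0,T]$. The second mean value theorem, applied to the nonincreasing factor $\omega e^{2cs}$, gives
\begin{equation}\label{kappa}
\int_0^T\omega(s)\sin s\,ds\le\kappa:=\frac{1+e^{-2\pi c}}{1+4c^2}<\frac{1.1}{1+4c^2}.
\end{equation}
Note that $\kappa<1$ and $\gamma\kappa\le1.1c^2$. By \eqref{q} and \eqref{kappa}, every solution with $u_-\le u\le-c$ on $(-\infty,-\frac\pi2]$ satisfies
\begin{equation}\label{qlow}
q(-\tfrac\pi2)\ge-\gamma\kappa .
\end{equation}

Let $Y$ be such a solution with $Y(-\frac\pi2)=-c$. Then $Y'(-\frac\pi2)\ge0.9c^2$. Afterwards, while $t\le0$ and $-c\le Y\le0$, we have $Y''\ge-4c^2Y$. Hence $Y'>0$ and $Y'^2+4c^2Y^2\ge4.81c^4$. Now
\[
\int_0^c\frac{dy}{\sqrt{4.81c^4-4c^2y^2}}=\frac1{2c}\arctan\frac{20}9<\frac43\cdot\frac{3\pi}8=\frac\pi2 ,
\]
so $Y$ reaches $0$ at some $t_1<0$. Extended by $0$ on $[t_1,0]$, it is a supersolution. We obtain a solution $X\ge u_-$ on $(-\infty,0]$ with $X(0)=0$, $X\le0$, and $X\le-c$ for $t\le-\frac\pi2$.

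Continue $X$ forward, let $q$ correspond to $X$, and put $E=\exp(-2\int_0^tX)$. Then $(Eq)'=\gamma E\cos t$. As $E$ is nondecreasing for $t\le0$, \eqref{qlow} gives
\[
q(0)\ge\gamma(1-\kappa)E(-\tfrac\pi2)>0 .
\]
For $t>0$, as long as $q$ stays positive, $X\ge\sqrt a\tanh(\sqrt a\,t)$. So $E$ decreases, and $X\ge\sqrt3\,c\tanh1>c$ for $t\ge\frac\pi2$. Clearly $Eq\ge q(0)$ on $[0,\frac\pi2]$. For $t\ge\frac\pi2$, \eqref{kappa} gives
\[
Eq\ge q(0)+\gamma(1-\kappa)E(\tfrac\pi2)\ge q(0).
\]
Thus $q$ never vanishes. If $X$ were bounded, then $E\to0$ and $q\to\infty$, which is impossible. Hence $X$ escapes upward.
\end{proof}

\subsection{An application of Liouville's theorem}

A function on a subset of $\R\times\C$ will be called analytic if it is locally the restriction of a holomorphic function of two variables.

\begin{lemma}\label{liouville}
Suppose that $\nu(u_+)>0$. Let $m<u_+$ be an even real-analytic function with $m(t+\pi)=-m(t)$, and let
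\[
H=\{(t,u)\in\R\times\C:\Re u\ge m(t)\}.
\]
Suppose there is an analytic function $w(t,u)$ on $H$, real for real $u$, with $V(t,w(t,u))=u$ and $w(t,u_+(t))=0$. Suppose also that $P(t,u):=V'(t,w(t,u))$ is $2\pi$-periodic in $t$ and satisfies
\[
|P(t,u)|\le C(1+|u|^2),\qquad P(t,m(t))>m'(t).
\]
Then Condition \ref{E} holds.
\end{lemma}

\begin{proof}
By symmetry $u_-<m<u_+$. The solutions of $u'=P(t,u)$ belong to the family $V$, so
\begin{equation}\label{burgers}
P_t+PP_u=f .
\end{equation}
Those starting at real points of $H$ stay in $H$ and tend to $u_+$. The symmetry $u(t)\mapsto-u(\pi-t)$ gives a second solution $\tilde P(t,u)=P(\pi-t,-u)$ of \eqref{burgers}, defined for $\Re u\le m(t)$. Its real trajectories tend to $u_-$ as $t\to-\infty$. Put
\[
\Delta(t)=\tilde P(t,m(t))-P(t,m(t)),\qquad\text{so that}\qquad\Delta(\pi-t)=-\Delta(t).
\]

Suppose that $\Delta\equiv0$. The solutions of \eqref{eq} which start on the curve $u=m(t)$ with velocity $P=\tilde P$ cross this curve transversally, and near it they lie on both graphs. Hence $P(t,\cdot)=\tilde P(t,\cdot)$ near $m(t)$. By the identity theorem this holds near the whole line $\Re u=m(t)$. The two functions therefore define an entire function of $u$ with at most quadratic growth, so
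\[
P=p_2(t)u^2+p_1(t)u+p_0(t).
\]
Comparing coefficients in \eqref{burgers} gives in turn $p_2^2=1$, $p_1=0$, $p_0p_2=-a$ and $p_0'=\gamma\cos t$. The first and third equations make $p_0$ constant, which contradicts the fourth.

Hence $\Delta(t_0)>0$ for some $t_0$. Let $X$ solve \eqref{eq} with $X(t_0)=m(t_0)$ and $X'(t_0)=\tilde P(t_0,m(t_0))$. It is asymptotic to $u_-$ as $t\to-\infty$. For $t\ge t_0$ the function $\zeta=X'-P(t,X)$ satisfies $\zeta'=-P_u(t,X)\zeta$. So $\zeta>0$, $X$ cannot return to $m$, and $X$ lies above a solution tending to $u_+$.

If $X$ were bounded, the maximality of $u_+$ would give $X-u_+\to0$, and then $\zeta\to0$. But $P_u(t,u_+)=v'/v$ has mean $-\mu$, so $\zeta$ would grow exponentially. Thus $X$ escapes upward.
\end{proof}

\subsection{Verification of Condition \ref{E} for $\varepsilon\lambda\ge2\sqrt2$}

\begin{lemma}\label{quadrant}
If $0<2\gamma\le a$, the hypotheses of Lemma \ref{liouville} hold with $m=0$.
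\end{lemma}

\begin{proof}
\emph{Step 1: nonnegative solutions.} Let $u\ge0$ be a solution which is bounded on $[t_0,\infty)$. Then $\int^\infty u=\infty$, because $0$ is not a solution and so is not a limit of translates of $u$. By \eqref{q}, $p=\gamma\sin t-q$ satisfies $p'=2u(p-\gamma\sin t)$. If $p\ge\gamma$ at some point, then $p$ is unbounded. Therefore
\begin{equation}\label{speed}
u'+u^2-a>\gamma\sin t-\gamma\qquad(t\ge t_0).
\end{equation}
In particular $u'>0$ wherever $u=0$.

If $u\ge0$ is bounded on $\R$, add \eqref{speed} to the corresponding inequality for the reflected solution. This gives $u^2>a-\gamma\ge a/2$, and so $f_u(t,u)\ge a$. Consequently the solution $\sqrt a$ at $\gamma=0$ continues, by the implicit function theorem and compactness, to a positive periodic solution for all $\gamma\le a/2$. By convexity of differences, $u_+$ is the only nonnegative bounded solution. Also $\nu(u_+)>0$.

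\emph{Step 2: real $w$.} We claim that for $w<0$ the solution $V(\cdot,w)$ has a last zero $\tau(w)$, and that $V_w>0$ on $[\tau(w),\infty)$. Since $V'>0$ at $\tau$, this implies $\tau'<0$, and hence $V<u_+$ on $[\tau,\infty)$.

We fix $a$ and use continuation in $\gamma$. At $\gamma=0$ we have $V=\sqrt a\tanh(\sqrt a(t-\tau))$, and the claim holds. It is an open property, because by \eqref{V} only a compact interval of $w$ need be considered.

Consider a limit of values of $\gamma$ for which the claim holds. Then $V\le u_+$ and $V_w\ge0$ on every half-line $[t,\infty)$ where $V>0$. By Step 1, $\tau(w)$ exists and is smooth. Moreover $\tau'\le0$, and $V_w>0$ on $(\tau,\infty)$ because $V_w$ has no double zero. Suppose that $V_w(\tau(w),w)=0$ for some $w$. Then $\tau'(w)=0$, so $\tau''(w)=0$, and so $V_{ww}(\tau(w),w)=0$. Thus $V_wV_{ww}'-V_w'V_{ww}$ vanishes at $\tau$ and at $\infty$. Its derivative is $12VV_w^3>0$, a contradiction. This proves the claim.

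By \eqref{V}, $\tau$ takes every real value. For $w\ge0$, convexity shows that $V\ge u_+$, that $V_w>0$, and that the solutions are ordered by $w$, as far back as they exist.

Let $Q=\{x+iy:x,y\ge0\}$. Call $w\in\C$ \emph{admissible at} $t_0$ if $V(t,w)$ exists and lies in $Q$ for all $t\ge t_0$. We have shown that the real admissible $w$ form an interval, that $V_w(t_0,w)>0$ on it, and that $V(t_0,w)=0$ at its left endpoint.

\emph{Step 3: an a priori bound.} For any two complex solutions, $D=u_1-u_2$ satisfies
\begin{equation}\label{wr}
\bigl(\Im(D'\bar D)\bigr)'=2|D|^2\,\Im(u_1^2+u_1u_2+u_2^2).
\end{equation}
If $u_1,u_2\in Q$, each of the three terms on the right is nonnegative.

Let $u$ be a solution which is bounded and lies in $Q$ on a half-line $[t_0,\infty)$. With $u_1=u$ and $u_2=u_+$, \eqref{wr} shows that $(\Im u)^3$ is integrable. Limits of translates of $u$ are therefore real and nonnegative. By Step 1, $u$ tends to $u_+$, so $u=V(\cdot,w)$ with $w$ admissible.

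Next we show that, for $u=V(\cdot,w)$ with $w$ admissible at $t_0$,
\begin{equation}\label{apriori}
\sup_{t\ge t_0}|u(t)|\le C(1+|u(t_0)|),\qquad |u'(t_0)|\le C(1+|u(t_0)|^2).
\end{equation}
The second bound follows from the first and the equation. If the first fails, there are solutions $u_n$ on $[t_n,\infty)$ with $M_n=\max|u_n|=|u_n(s_n)|\to\infty$ and $u_n(t_n)/M_n\to0$. A subsequence of $M_n^{-1}u_n(s_n+s/M_n)$ converges to a solution of $Y''=2Y^3$ with values in $Q$ and $|Y|\le|Y(0)|=1$. It is defined either on $\R$, or on a half-line $[s_0,\infty)$ with $Y(s_0)=0$.

Since $(\Im(Y'\bar Y))'=2|Y|^2\Im Y^2\ge0$, a limit of translates of $Y$ at $+\infty$ is real or purely imaginary. Its modulus is then bounded and either convex or concave on $\R$, so the limit is $0$. Conservation of energy gives $Y'^2=Y^4$, that is, $Y=\pm1/(s-s_*)$. This function has no zero, and its real part changes sign on $\R$. Both cases are excluded, and \eqref{apriori} follows.

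\emph{Step 4: injectivity and transversality.} Let $w_1\ne w_2$ be admissible at $t_0$ and not both real, and put $u_j=V(\cdot,w_j)$. Integrating \eqref{wr} over $[t_0,\infty)$ gives
\begin{equation}\label{neg}
\Im(D'\bar D)(t_0)<0 ,
\end{equation}
so $D(t_0)\ne0$. The same computation applies to $D=V_w$, with $u_1=u_2$ nonreal. Together with Step 2, this shows that $w\mapsto V(t_0,w)$ is injective on the admissible set, with nonzero derivative.

Suppose that $u_1=x+iy$ is nonreal and $x(t_0)=0$. Choose $u_2$ real with $u_2(t_0)=0$. Then \eqref{neg} reads $y\,(x'-u_2')>0$ at $t_0$, so $x'(t_0)>u_2'(t_0)>0$. The same applies at later times, and by \eqref{speed} to real solutions. Hence every admissible solution has $x>0$ on $(t_0,\infty)$, and at $t_0$ either $x>0$ or $x'>0$.

\emph{Step 5: surjectivity.} Let $w_0$ be admissible at $t_0$, let $(t_1,w)$ be close to $(t_0,w_0)$, and suppose that $V(t_1,w)\in Q$. We claim that $w$ is admissible at $t_1$. Write $V=x+iy$. For large $t$, \eqref{V} shows that $x>0$ and that $y$ has the sign of $\Im w$. On the remaining compact interval, $x\ge0$ by Step 4.

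If $w_0$ is not real, the same reasoning applies to $y$, because $y''=2(3x^2-y^2-a)y$ and so $y$ has no double zero. If $w_0$ is real and $w$ is not, then $y/\Im w$ is close to $V_w(t,w_0)>0$, so $y$ has constant sign. This proves the claim.

The set of values $V(t_0,w)$, with $w$ admissible, is therefore open in $Q$. By Step 3 it is closed, so it equals $Q$. By the claim and Step 4, the inverse $w(t,u)$ agrees locally with the function given by the implicit function theorem. It is thus analytic on $\R\times Q$ and real for real $u$, and $w(t,\bar u)=\overline{w(t,u)}$ extends it to $H$. Periodicity of $P$ follows from injectivity. The two inequalities for $P$ follow from \eqref{apriori} and \eqref{speed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The inequality $\varepsilon\lambda\ge2\sqrt2$ is the same as $2\gamma\le a$, so this case follows from Lemmas \ref{liouville} and \ref{quadrant}. With $c=\sqrt{a/3}$, the inequality $\lambda\ge\lambda_0$ is the same as $\gamma\le4c^3$. If $c\ge\frac38$, Lemma \ref{real} applies. If $c\le\frac38$, then $2\gamma\le8c^3\le3c^2=a$, and we are in the first case.
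\end{proof}

\section{Results for large $\varepsilon$}\label{seclarge}

When $\varepsilon$ is large and $\lambda$ is near $\lambda_b$, the solutions $u_\pm$ change sign and are very close to each other. We therefore apply Lemma \ref{liouville} with a moving half-plane.

\begin{theorem}\label{large}
Let $\varepsilon\ge5$. If $\lambda\le\lambda_b(\varepsilon)$, then \eqref{orig} has only one bounded solution. If $\lambda>\lambda_b(\varepsilon)$, then Condition \ref{E} holds and \eqref{orig} is chaotic.
\end{theorem}

\begin{proof}
In Steps 1--4 we show that $u_-<u_+$ implies Condition \ref{E}. By Theorem \ref{main} we may assume that $0<a\le2\gamma$. Since $\gamma<0.00566$, we have $\gamma/(1-2a)<M:=0.0058$.

\emph{Step 1: estimates for $u_\pm$.} Write $u_\pm=m\pm d$. Both $m$ and $d$ are even, $d>0$ has period $\pi$, and $m(t+\pi)=-m(t)$. They satisfy
\[
d''=2(d^2+3m^2-a)d,\qquad m''=2(m^2+3d^2-a)m+\gamma\cos t .
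\]
We use the following case of the maximum principle on $[-\frac\pi2,\frac\pi2]$. If $z(\pm\frac\pi2)=0$ and $k(t)\ge-2a$, then
\begin{equation}\label{mp}
|-z''+kz|\le C\cos t\quad\text{implies}\quad|z|\le\frac{C\cos t}{1-2a}.
\end{equation}
This gives $|m|\le M|\cos t|$. Next, $\ell=d'/d$ vanishes at $0$ and $\frac\pi2$, and $\ell'\le6M^2$. So the oscillation of $\log d$ is at most $\frac34\pi^2M^2$. Put
\[
G=(d/\min d)^3,\qquad B=6\int_0^tGm,\qquad h=G+B .
\]
These functions are $2\pi$-periodic, and
\begin{equation}\label{h}
1\le G\le1.001,\qquad|B|\le0.0349,\qquad|h-h_0|\le0.0354,\quad\text{where }h_0=1.0005 .
\end{equation}

\emph{Step 2: new variables.} Set $u=m+d\xi$ and $\xi'=d(1-\xi^2)\rho$. Equation \eqref{eq} becomes
\begin{equation}\label{sys}
\xi'=d(1-\xi^2)\rho,\qquad\rho'=2d\xi(\rho^2-1)-3\ell\rho-6m .
\end{equation}
In terms of $Z=G\rho+B$, the second equation is
\begin{equation}\label{Z}
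Z'=A(Z-h),\qquad A=2d\xi(\rho+1),\qquad Z-h=G(\rho-1).
\end{equation}
On the invariant line $\xi=1$, the interval $\min h\le Z\le\max h$ is invariant in backward time. It therefore contains a periodic solution, and the corresponding $\rho_+$ satisfies $|\rho_+-1|<0.08$. The function $d\exp(-2\int d\rho_+)$ solves the variational equation at $u_+$, so $\nu(u_+)>0$.

For large $t$, the pair $(\xi,\rho)$ corresponding to $V(t,w)$ is holomorphic in $w$ and equals $(1,\rho_+)$ at $w=0$. It approaches $(1,\rho_+)$ as $t\to\infty$, locally uniformly in $w$. We now call $w$ \emph{admissible at} $t_0$ if this solution of \eqref{sys} exists on $[t_0,\infty)$ and satisfies $\Re\xi\ge0$ and $|\rho-1|\le\frac13$ there.

\emph{Step 3: admissible solutions satisfy $|\rho-1|<0.33$.} It suffices to prove this at $t_0$, for $w\neq0$. Then $\xi\ne\pm1$, so $\xi=\tanh\theta$ with $\theta=\sigma+i\psi$, $\sigma\ge0$ and $\theta'=d\rho$. With $\kappa=1/\sqrt8$ we have
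\[
\sigma'\ge\tfrac23d,\qquad|\psi'|\le\kappa\sigma',\qquad|\theta'|\le3\kappa\sigma' .
\]
Let $R=|\cosh\theta(t_0)|$ and $s=\sinh\sigma-\sinh\sigma(t_0)$. Then $|\cos\psi-\cos\psi(t_0)|\le\kappa s$, so
\begin{equation}\label{cosh}
|1-\xi^2|^{-1}=|\cosh\theta|^2=\sinh^2\sigma+\cos^2\psi\ge R^2-2\kappa Rs+s^2\ge\tfrac78R^2 .
\end{equation}
By \eqref{sys},
\[
E:=\exp\Bigl(-\int_{t_0}^tA\Bigr)=\frac{1-\xi^2}{1-\xi(t_0)^2}\exp\Bigl(-2\int_{t_0}^t d(t')\xi(t')\,dt'\Bigr).
\]
Thus $E\to0$ and $|AE|\le|1+\rho^{-1}|R^2|(1-\xi^2)'|$. Using $|1+\rho^{-1}|\le\frac52$ and $|\sinh\theta|\le\cosh\sigma$, we obtain
\[
\int_{t_0}^\infty|AE|\,dt\le15\kappa\int_0^\infty\frac{R^2\,ds}{(R^2-2\kappa Rs+s^2)^{3/2}}=\frac{15\kappa}{1-\kappa}<8.21 .
\]
Equation \eqref{Z} gives $Z(t_0)-h_0=\int_{t_0}^\infty AE\,(h-h_0)\,dt$. Hence, by \eqref{h},
\[
|\rho(t_0)-1|\le|Z(t_0)-h(t_0)|\le9.21\times0.0354<0.33 .
\]

\emph{Step 4: the graph.} Let $w_0$ be admissible at $t_0$, let $(t_1,w)$ be close to $(t_0,w_0)$, and suppose that $\Re\xi(t_1,w)\ge0$. By Step 3 and continuity, $|\rho-1|<\frac13$ on $[t_1,\infty)$. So $\sigma$ increases, and $w$ is admissible at $t_1$.

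Next, if $\xi(t_0)$ stays bounded, then \eqref{cosh} and $|\xi-1|=|\xi+1|e^{-2\sigma}$ show that admissible solutions are uniformly bounded and tend uniformly to $u_+$. Hence the admissible $w$ for which $\xi(t_0,w)$ lies in a given compact set form a compact set.

It follows that $w\mapsto\xi(t_0,w)$ is a proper holomorphic map from the open set of admissible $w$ with $\Re\xi(t_0,w)>0$ to the open right half-plane. The value $1$ is taken only at $w=0$, and there simply. So the map has degree one and is a bijection.

By compactness, every point of the imaginary axis is also the image of an admissible $w$. This $w$ is unique and $\xi_w\ne0$ there, since otherwise some nearby point of the open half-plane would have two admissible preimages. We thus obtain an analytic inverse $w(t,u)$ on $H$. By uniqueness it is real for real $u$, and
\[
P=m'+d'\xi+d^2(1-\xi^2)\rho
\]
is periodic. This function has quadratic growth, and $P(t,m)=m'+d^2\rho>m'$. Lemma \ref{liouville} now gives Condition \ref{E}.

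\emph{Step 5: dependence on $\lambda$.} Fix $\gamma$ and let $\mathcal N=\{a:u_-<u_+\}$. Then $[2\gamma,\infty)\subset\mathcal N\subset(0,\infty)$. The set $\mathcal N$ is open, since $u_\pm$ are hyperbolic for $a\in\mathcal N$. It remains to show that it has only one boundary point.

At a boundary point $a_j$ there is a unique bounded solution $m_j$, and $|m_j|\le M|\cos t|$ by \eqref{mp}. A limit of the functions $d/\max d$ is a positive periodic solution of its variational equation, so $\nu(m_j)=0$. If $a_1<a_2$ are two boundary points, then $z=m_2-m_1$ satisfies
\[
-z''+2(m_1^2+m_1m_2+m_2^2-a_2)z=2(a_2-a_1)m_1 .
\]
By \eqref{mp}, $|z|\le3M(a_2-a_1)$, and so $6|m_2^2-m_1^2|\le36M^2(a_2-a_1)$. Thus $6m_2^2-2a_2<6m_1^2-2a_1$ everywhere, which contradicts $\nu(m_1)=\nu(m_2)$.
\end{proof}

\section{Results for small $\varepsilon$}\label{secsmall}

For small $\varepsilon$ the new solutions are born at a distance from the old one \cite{AH}, and we look for chaos near $u_+$ alone. We use three known theorems.
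\begin{itemize}
\item If the stable and unstable manifolds of a saddle of a surface diffeomorphism cross topologically at a homoclinic point, then there is a compact invariant set with positive entropy (Burns and Weiss \cite{BW}).
\item If a smooth surface diffeomorphism has positive entropy on a compact invariant set, then every neighborhood of that set contains a hyperbolic horseshoe (Katok \cite{K}).
\item A continuous function on $\C$ which is holomorphic off its zero set is entire (Rad\'o; see \cite[Chapter 12]{R}).
\end{itemize}
To apply the first two, modify the nonlinearity for $|u|>b$ so that it keeps its sign and grows linearly. Then $F$ is a diffeomorphism of the plane, and all its compact invariant sets lie in $K$.

\begin{theorem}\label{small}
There is an $\varepsilon_0>0$ such that, for $0<\varepsilon\le\varepsilon_0$, equation \eqref{orig} is chaotic if and only if $\lambda>\lambda_b(\varepsilon)$. For these $\varepsilon$ and $\lambda<\lambda_b(\varepsilon)$ it has only one bounded solution.
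\end{theorem}

We return to the scaling \eqref{orig}. By Theorem \ref{main} we need only consider $0<\lambda\le\lambda_0$, and we take $b=2$. Put
\[
L=-\varepsilon^2\frac{d^2}{dt^2}+k,\qquad k=3u_+^2-\lambda .
\]
Let $\nu\ge0$ be the least periodic eigenvalue of $L$, and let $\phi$ be its even eigenfunction with $\phi(0)=1$. If $u$ is a solution, then $y=u_+-u$ satisfies
\begin{equation}\label{y}
Ly=y^2(3u_+-y).
\end{equation}
The positive constants $c$ and $C$ below do not depend on $\varepsilon$ or $\lambda$.

\subsection{The maximal solution}

The next lemma is close to results of \cite{AH}. We prove it because we need uniformity in $\lambda$.

\begin{lemma}\label{shape}
Consider a sequence of parameters with $\varepsilon\to0$, $0<\lambda\le\lambda_0$ and $u_-<u_+$. Then $\lambda\to\lambda_0$. Eventually $u_+\ge\frac23$ on $\R$, $u_+'\ge0$ on $[0,\pi]$, and $u_+>\sqrt\lambda$ for $|t-\pi|\le\frac\pi3$.
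\end{lemma}

\begin{proof}
Since $Lu_+'=\sin t$ and $\nu\ge0$, the maximum principle gives $u_+'\ge0$ on $[0,\pi]$.

Pass to a subsequence with $\lambda\to\lambda_*$, and let $t_n\to t_*$ with $\cos t_*\ne0$. Any limit $Y$ of $u_+(t_n+\varepsilon s)$ is a bounded solution of $Y''=Y^3-\lambda_*Y+\cos t_*$ whose variational equation has a positive solution $\chi$. Suppose $Y$ is not constant. It is not monotone, because two equilibria have the same energy only if $\cos t_*=0$. So $Y'$ has a zero $s_0$. To the right of $s_0$, and up to the next zero of $Y'$ if there is one,
\[
(\chi/|Y'|)'=-\chi(s_0)|Y''(s_0)|/Y'^2 .
\]
The integral of the right side diverges at the right end of this interval, which forces $\chi$ to vanish. Therefore $Y$ is constant, and $3Y^2\ge\lambda_*$.

For $|t_*|\le\frac\pi4$, either $Y<0$ and $Y^2-\lambda_*=\cos t_*/|Y|>\frac14$, or $Y>0$ and $2Y^3\ge\cos t_*$, in which case $Y>0.7$. So $u_+$ eventually has one sign on $[-\frac\pi4,\frac\pi4]$.

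Suppose this sign is negative. Then $D=u_+-u_-$ satisfies $\varepsilon^2D''\ge D/4$ on that interval, so $D\ge D(0)\cosh(t/2\varepsilon)$ there. On the other hand, the energy
\[
\mathcal H=\tfrac12\varepsilon^2u'^2-\tfrac14u^4+\tfrac12\lambda u^2-u\cos t
\]
satisfies $\mathcal H'=u\sin t$, and its values along $u_\pm$ satisfy $\mathcal H_\pm(\pi)=\mathcal H_\mp(0)$. Hence
\[
\int_0^\pi D\sin t\,dt=2(\mathcal H_-(0)-\mathcal H_+(0))\le CD(0),
\]
a contradiction for small $\varepsilon$.

So the sign is positive, and $\min u_+=u_+(0)\ge\frac23$. Taking $t_*=0$, we see that $Y^3-\lambda_*Y+1$ has a positive root, so $\lambda_*=\lambda_0$. Finally, for $|t_*-\pi|\le\frac\pi3$ we have $Y^2-\lambda_*=-\cos t_*/Y>0$.
\end{proof}

Together with Theorem \ref{main}, this shows that the constant $\lambda_0$ is optimal.

\begin{corollary}
Equation \eqref{orig} is chaotic for every $\varepsilon>0$ if and only if $\lambda\ge\lambda_0$.
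\end{corollary}

\subsection{An isolating tube}

\begin{lemma}\label{tube}
Let $\varepsilon$ be sufficiently small, $0<\lambda\le\lambda_0$ and $u_-<u_+$. There is an $r\in(0,\varepsilon^5]$ with the following properties.

(i) If a complex solution satisfies $|u-u_+|\le r$ on $\R$, then $|u-u_+|<r$ on $\R$.

(ii) If $u(\cdot,z)$, $z\ge0$, are bounded real solutions whose initial data depend continuously on $z$, and $u(\cdot,0)=u_+$, then all of them satisfy $|u-u_+|<r$ on $\R$.
\end{lemma}

\begin{proof}
Let $r=\varepsilon^{12}$ if $\nu\ge\varepsilon^{10}$, and $r=\varepsilon^5$ otherwise. We first show that no complex solution of \eqref{y} satisfies
\begin{equation}\label{touch}
\max_{[-\pi,\pi]}|y|=r,\qquad|y'(\pm\pi)|\le\varepsilon^{30}.
\end{equation}
Integrals below are over $[-\pi,\pi]$, where $\nu$ is also the least Neumann eigenvalue.

Let $\nu\ge\varepsilon^{10}$. From \eqref{y} and \eqref{touch} we get $|y'|\le Cr/\varepsilon$, and so $\int|y|^2\ge c\varepsilon r^2$. Multiplying \eqref{y} by $\bar y$ and integrating gives
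\[
c\varepsilon^{11}r^2\le Cr^3+C\varepsilon^{30}r\le C\varepsilon^{12}r^2,
\]
which is false for small $\varepsilon$.

Let $\nu<\varepsilon^{10}$. Then $W=\phi y'-\phi'y$ satisfies
\begin{equation}\label{W}
-\varepsilon^2W'=\phi\,\bigl(3u_+y^2+O(r^3)\bigr),\qquad|W(\pm\pi)|\le\varepsilon^{30}\phi(\pi).
\end{equation}
By Lemma \ref{shape}, $k$ is nondecreasing on $[0,\pi]$. Since $\varepsilon^2\phi''=(k-\nu)\phi$ and $\phi'(0)=\phi'(\pi)=0$, the function $\phi$ is nonincreasing there. Integrating \eqref{W} from $\pm\pi$ therefore gives $|W|\le C\varepsilon^3r\phi$. Integrating $(y/\phi)'=W/\phi^2$ from $0$ then gives $|y-y(0)\phi|\le C\varepsilon^3r$. In particular $|y(0)|\ge r/2$. Finally, integrating \eqref{W} over the whole interval, we find
\[
3y(0)^2\int u_+\phi^3=O(\varepsilon^3r^2).
\]
But $|\phi'|\le C/\varepsilon$, so $\int u_+\phi^3\ge c\varepsilon$. This contradiction excludes \eqref{touch}.

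Let $I=[\frac{3\pi}4,\frac{5\pi}4]$. By Lemma \ref{shape} we may assume that $\lambda\ge1$, so $k\ge2$ on $I$. We have
\[
\varepsilon^2y''=(u_+^2+u_+u+u^2-\lambda)y .
\]
If $|y|\le r$ on $I$, or if $u$ is real and $\sqrt\lambda<u<b$ on $I$, it follows that $\varepsilon^2(|y|^2)''\ge|y|^2$ on $I$. Then $y$ and $y'$ are $O(e^{-c/\varepsilon})$ near $\pi$. The same holds on the translates of $I$ by multiples of $2\pi$. Since \eqref{touch} is impossible, (i) follows.

For (ii), let $t_*\in I$, and let $S$ be the solution with $S(t_*)=\sqrt\lambda$ and $S'(t_*)=0$. On bounded intervals of $s$ on which $Y\ge-b-1$, the function $S(t_*+\varepsilon s)$ is close to the nonconstant solution $Y$ of the frozen equation with
\[
\tfrac12Y'^2=\tfrac14(Y^2-\lambda)^2+|\cos t_*|(\sqrt\lambda-Y),\qquad Y(0)=\sqrt\lambda .
\]
So $S$ is a spike: it falls monotonically to $-b$ on both sides of $t_*$, within a distance $O(\varepsilon)$. It lies below $u_+$ by Lemma \ref{shape}. As $z$ increases, $u(\cdot,z)$ can neither become tangent to the spike nor meet its ends. Hence $u(t_*,z)>\sqrt\lambda$ for all $z$, and the same holds on the translates of $I$. The maximum of $|y|$ on $[(2j-1)\pi,(2j+1)\pi]$ is therefore never equal to $r$. It is continuous in $z$ and vanishes at $z=0$, which proves (ii).
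\end{proof}

\subsection{Proof of Theorem \ref{small}}

\emph{Step 1: dependence on $\lambda$.} Suppose that there is more than one bounded solution at $\lambda'<\lambda_0$, and let $\hat u$ be the largest. It is positive by Lemma \ref{shape}, so it is a subsolution for every $\lambda>\lambda'$. For such $\lambda$ we get $u_+\ge\hat u>0>u_-$, and
\[
L(u_+-\hat u)=(u_+-\hat u)^2(2u_++\hat u)+(\lambda-\lambda')\hat u>0 .
\]
Multiplying by $\phi$ and integrating gives $\nu>0$.

Thus the bounded solution is unique for $\lambda<\lambda_b$, while $u_-<u_+$ and $\nu>0$ for $\lambda>\lambda_b$. There is no chaos at $\lambda_b$, since by Katok's theorem there would be a horseshoe, and it would persist for slightly smaller $\lambda$.

Now let $\lambda_b<\lambda<\lambda_0$. The solutions $u(t,z)=V(-t,-z)$ form the unstable manifold of $u_+$. Put $y=u_+-u$, so that
\[
y(t+2\pi,z)=y(t,e^{2\pi\mu}z),\qquad y(t,z)=zv(-t)+O(z^2)\quad\text{as }z\to0 .
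\]
If some real $u(\cdot,z)$ escapes downward, then Condition \ref{E} holds by symmetry and we are done. So assume that none does.

\emph{Step 2: a symmetric homoclinic solution.} Let $(0,z_*)$ be the largest interval of $z$ on which $|u(t,z)|<b$ for all $t\le\pi$. The ratio $v(-t)/v(t)$ has positive derivative, so $y'(\pi,z)>0$ for small $z>0$. We claim that $y'(\pi,z)$ changes sign in $(0,z_*)$.

Suppose not. If $z_*$ were finite, then $u(\pi,z_*)=b$ and $y'(\pi,z_*)<0$. So $z_*=\infty$. Hence, for all $z>0$, the solution $u(\cdot,z)$ is bounded and $y'\ge0$ at odd multiples of $\pi$. By Lemma \ref{tube}, $|y|<r$.

The function $D(t)=y(t,z)-y(-t,z)$ solves a homogeneous linear equation, with $D(0)=0$ and $D'(\pi)\ge0$. It is not identically zero, since an even $y$ would have $y'<0$ at large odd multiples of $\pi$. For small $z$ we have $D'(0)>0$ and $D>0$ on $(0,\pi]$. These inequalities persist for all $z$, because a first failure would produce a double zero.

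It follows that $y(t+2\pi,z)>y(t,z)$ at odd multiples of $\pi$. Excluding double zeros in the same way, we get this inequality for all $t$. So $u(t+2\pi j,z)$ decreases, as $j\to\infty$, to a periodic solution $\tilde u$ with $0<\tilde u<u_+$. Normalized differences of consecutive translates have a subsequence converging to a positive solution of the variational equation at $\tilde u$. Hence $\nu(\tilde u)\ge0$. But $\tilde y=u_+-\tilde u>0$ satisfies
\[
-\varepsilon^2\tilde y''+(3\tilde u^2-\lambda)\tilde y=-\tilde y^2(u_++2\tilde u)<0,
\]
so $\nu(\tilde u)<0$. This proves the claim.

Thus the regular analytic arc $z\mapsto(u(\pi,z),u'(\pi,z))$ crosses the axis $u'=0$ at some $z_0>0$. Its mirror image in this axis lies in the stable manifold. If the arc is locally a graph over $u$, it crosses its mirror image. Otherwise it is a graph $u=\Phi(u')$, and the odd analytic function $\Phi(p)-\Phi(-p)$ either changes sign at $0$ or vanishes identically. A crossing gives chaos by the theorem of Burns and Weiss. It remains to exclude the possibility that, near $z_0$,
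\begin{equation}\label{conn}
u(\cdot,z)=V(\cdot,h(z))\quad\text{on }\R,\qquad h\text{ holomorphic}.
\end{equation}

\emph{Step 3: there is no connection.} We adapt Ushiki's idea to the tube. Note first the following continuation principle. Let $z_n\to\hat z$ with $z_n\ne\hat z$, and let $w_n\to\hat w$. Suppose the solutions $u(\cdot,z_n)=V(\cdot,w_n)$ are uniformly bounded on $\R$. At $t=0$ we then have two regular holomorphic arcs with a non-isolated intersection, so they coincide locally. Hence \eqref{conn} holds near $\hat z$, with $h'\ne0$. Also $\hat z\ne0$, because at the saddle the two manifolds are transverse.

Assume \eqref{conn} near $z_0$, and let $J\subset(0,\infty)$ be the largest open interval around $z_0$ near which it holds. On $J$ the function $h$ is real, monotone and nonzero, and the solutions are bounded by $b$. By the principle, the end of $J$ toward which $|h|$ decreases cannot be finite. So $J\supset[z_0,\infty)$. By translation $u(\cdot,z)$ is bounded for every $z\ge0$, and Lemma \ref{tube}(ii) gives $|y(\cdot,z_0)|<r$.

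Let $\Omega$ be the set of $z\in\C$ such that \eqref{conn} holds near $z$ and $|y(\cdot,z)|<r$ on $\R$. It is open, it contains $z_0$, and $h$ is single-valued and nonzero on it. Suppose that $z_n\in\Omega$ tends to a finite point $\hat z$ of $\partial\Omega$. If a subsequence of $h(z_n)$ were bounded, the principle and Lemma \ref{tube}(i) would give $\hat z\in\Omega$. Therefore $h(z_n)\to\infty$.

By Rad\'o's theorem, $1/h$ extended by zero outside $\Omega$ is entire. Its zeros are isolated, so $\Omega$ is dense in $\C$. By continuity every $u(\cdot,z)$ exists on $\R$ and satisfies $|y|\le r$. Then $y(0,z)$ is a bounded entire function with $y_z(0,0)=1$. This contradicts Liouville's theorem and completes the proof. \qed

\section{Conclusion}\label{concl}

\subsection{What remains open?}

We conjecture that, for every $\varepsilon>0$, equation \eqref{orig} is chaotic exactly when $\lambda>\lambda_b(\varepsilon)$. We have not proved this in full. Any exception lies in the bounded set
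\[
\varepsilon_0<\varepsilon<5,\qquad0<\lambda<\min\{\lambda_0,\ 2\sqrt2/\varepsilon\}.
\]
The constant $5$ is not optimal, and we have not estimated $\varepsilon_0$. Also, the coding in Proposition \ref{shift} prescribes one symbol every $N$ periods. In the range treated in \cite{AH}, the coding given there is finer.

\subsection{Summary}

Section \ref{all} reduces chaos to the escape of one solution on the unstable manifold of $u_-$. A real estimate and a complex continuation argument together produce this solution for all $\lambda\ge\lambda_0$ and all $\varepsilon>0$. Section \ref{seclarge} carries the complex argument down to the bifurcation value when $\varepsilon\ge5$. Section \ref{secsmall} reaches the same threshold for small $\varepsilon$ by excluding a homoclinic connection at $u_+$.

\end{document}
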